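\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\N}{\mathscr N}
\newcommand{\X}{\mathscr X}
\newcommand{\ba}{\mathbf a}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\length}{\mathrm{length}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{BigThm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
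\renewcommand{\theBigThm}{\Alph{BigThm}}

\begin{document}

\title[The supersingular locus of the GU$(r,s)$ Shimura variety]{On the components and singularities of the supersingular locus of the GU$(r,s)$ Shimura variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every signature $(r,s)$ we describe, as a scheme, a smooth dense open part of each irreducible component of the supersingular locus of the $\GU(r,s)$ Shimura variety at an inert prime. We determine exactly which components are smooth, and the singular locus of the union of all components.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the supersingular locus of a unitary Shimura variety at an inert prime of good reduction. In signature $(1,n-1)$ its irreducible components are smooth Deligne-Lusztig varieties, by Vollaard \cite{Vol} and Vollaard-Wedhorn \cite{VW}. Howard and Pappas \cite{HP} proved that in signature $(2,2)$, for odd $p$, they are Fermat surfaces, and that the reduced intersection of two of them is empty, a point, or a line. Their proof uses an exceptional isomorphism, and they named signature $(3,2)$ as an open case.

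Much has since been learned \emph{up to perfection}. The components were parametrized by Xiao-Zhu \cite{XZ} when $rs$ is even and by Nie \cite{Nie} in general; see also \cite{ZZ,TY}. Signature $(2,n-2)$ was studied in detail by Fox-Imai \cite{FI} and Shimada \cite{Sh}. The closest work to ours is that of Fox-Howard-Imai \cite{FHI}, who found the true scheme structure of a dense open part of each component in signature $(2,n-2)$. G\"ortz-He-Nie \cite{GHN} showed that, beyond the signatures of \cite{VW} and \cite{HP}, the supersingular locus is not naturally a union of Deligne-Lusztig varieties. That result does not decide whether a given component is smooth.

Here we obtain a scheme-theoretic description in every signature, and we classify the smooth components. In particular, we find the exact range in which the smoothness theorem of Howard and Pappas holds. Outside this range it cannot be rescued by normalizing or by changing the scheme structure.

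Several ideas are borrowed. Cutting the Rapoport-Zink space by relative position and applying Lang's theorem is the method of \cite{XZ,Nie}. Our inductive construction is modeled on \cite{FHI} and on the flag type quotients of Li-Oort \cite{LO}. Our local coordinates are a variant of the explicit deformations of Faltings \cite{Fa}. The singularities are detected with the classical fixed point theory of P.~A.~Smith \cite[Chapter III]{Br}.

\subsection{The local results}

Let $k$ be an algebraically closed field of characteristic $p$, with $p=2$ allowed. Fix $r,s\ge1$ with $n=r+s\ge3$. Let $\N=\N_{r,s}$ be the reduced scheme underlying the supersingular unitary Rapoport-Zink space of signature $(r,s)$, where quasi-isogenies are required to preserve the polarization. In signature $(2,2)$ this is the scheme $\mathscr M^{(0)}_{\mathrm{red}}$ of \cite{HP}.

Put $\epsilon=1$ if $rs$ is odd, and $\epsilon=0$ otherwise. A \emph{minimal shape of the first kind} is a sequence $\ba=(a_0,\ldots,a_\ell)$ of positive integers such that
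\[
r=\epsilon+2(a_1+a_3+\cdots),\qquad s=a_0+2(a_2+a_4+\cdots),
\]
and such that $a_0=1$ if $\epsilon=1$. Minimal shapes of the \emph{second kind} are defined by exchanging $r$ and $s$. We pair such a shape with a vertex lattice $\Lambda$, of type $\epsilon$ for the first kind and of type $n-\epsilon$ for the second. The pair determines a reduced locally closed subscheme $\N^\circ_{\Lambda,\ba}\subset\N$, on which the Dieudonn\'e module has a fixed position relative to $\Lambda$. Write $\N_{\Lambda,\ba}$ for its closure.

\begin{BigThm}\label{A}
The $\N_{\Lambda,\ba}$ are pairwise distinct, and are exactly the irreducible components of $\N$. Moreover:
\begin{enumerate}
\item The scheme $\N^\circ_{\Lambda,\ba}$ is smooth of dimension $\lfloor rs/2\rfloor$. It has a smooth surjective morphism to a smooth projective Deligne-Lusztig variety of dimension $\sum_i a_ia_{i+1}$.
\item It is obtained from a point in $\ell$ steps, each of which forms a scheme of totally isotropic subbundles of a vector bundle (Theorem \ref{thm:tower}).
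\item A point of $\N$ is singular if and only if it lies on at least two irreducible components.
\end{enumerate}
\end{BigThm}

The first sentence of the theorem and the dimension formula are explicit forms of known results \cite{XZ,Nie}. We reprove them because our proof of (3) needs the same lemmas. For signature $(2,n-2)$, part (1) and a version of (2) are in \cite{FHI}. The smooth locus in signature $(1,n-1)$ is in \cite{VW}.

Let $\Iso(a,h)$ be the scheme of $a$-planes in $k^h$ that are totally isotropic for the form $\sum x_iy_i^p$. Thus $\Iso(1,h)$ is the Fermat hypersurface of degree $p+1$.

\begin{BigThm}\label{B}
For a component $Y=\N_{\Lambda,\ba}$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\ell=1$;
\item[(ii)] $Y$ is smooth;
\item[(iii)] the normalization of $Y$ has the same perfection as a smooth variety.
\end{enumerate}
In this case $Y\cong\Iso(a_1,n-\epsilon)$. If two smooth components meet, their scheme-theoretic intersection is smooth, and is either some $\Iso(a,h)$ or a Grassmannian.

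If $\ell\ge2$ and $a_0<a_1+\epsilon$, then $Y$ has at least $p+1$ branches at some point, and so is not normal.
\end{BigThm}

It follows (Corollary \ref{cor:signatures}) that \emph{all components are smooth if and only if $\min(r,s)=1$ or $(r,s)=(2,2)$}, and that \emph{no component is normal if $r,s\ge3$ are both odd}. In signature $(2,2)$ we recover the components and intersections found in \cite{HP}, now also for $p=2$. We also see that these intersections are reduced, as suspected in \cite{HP}; for spinor groups and odd $p$ such reducedness is due to Li-Zhu \cite{LZ}. Connectedness, the remaining assertion of \cite[Theorem A]{HP}, was generalized in \cite{CKV} and is not discussed here.

Two questions are left open. We do not give equations for the boundary of $\N^\circ_{\Lambda,\ba}$. We also do not decide whether $Y$ is normal when $\ell\ge2$ and $a_0\ge a_1+\epsilon$.

\subsection{The global result}

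Let $p>2$ be inert in an imaginary quadratic field. Let $M_U$ be the moduli space of abelian varieties attached to a Hermitian space of signature $(r,s)$, of level $U=U_pU^p$ with $U_p$ the stabilizer of a self-dual lattice. Denote by $M_U^{\mathrm{ss}}$ its reduced supersingular locus over $\overline\F_p$.

\begin{BigThm}\label{C}
For $U^p$ sufficiently small, every irreducible component of $M_U^{\mathrm{ss}}$ is isomorphic to some $\N_{\Lambda,\ba}$, and every minimal shape occurs. The singular points of $M_U^{\mathrm{ss}}$ are the points lying on more than one component. All components are smooth if and only if $\min(r,s)=1$ or $(r,s)=(2,2)$.
\end{BigThm}

\subsection{Notation}

Write $W=W(k)$, and $\sigma$ for its Frobenius. Lattices are $W$-lattices. Varieties are reduced but need not be irreducible. We use covariant Dieudonn\'e theory in the following two forms.

First, let $A$ be a smooth $k$-algebra or a power series ring over $k$, and let $\tilde A$ be a $p$-adically complete flat lift with a lift of Frobenius. Then $p$-divisible groups over $A$ are equivalent to finite projective $\tilde A$-modules with a topologically quasi-nilpotent integrable connection and horizontal operators $F$, $V$ satisfying $FV=VF=p$. This is \emph{de Jong's theorem} \cite[Main Theorem 1 and Lemma 2.4.4]{dJ}.

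Second, taking Dieudonn\'e modules identifies the perfection of a reduced Rapoport-Zink space with a closed subscheme of the Witt vector affine Grassmannian \cite{Zhu,BS}. On pairs of lattices in this Grassmannian, the function $\length(A/(A\cap B))$ is lower semicontinuous.

\section{Moduli spaces and lattice chains}

In this section we stratify $\N$ by position relative to a vertex, and prove that the strata are smooth. Here $r,s\ge0$ are arbitrary.

\subsection{The Rapoport-Zink space}

Let $E/\Q_p$ be the unramified quadratic extension. Consider $p$-divisible groups of height $2n$ with an $\co_E$-action of signature $(r,s)$, a principal polarization inducing conjugation on $\co_E$, and a quasi-isogeny, respecting both structures, to a fixed supersingular such object. The reduced scheme $\N$ of their moduli space is locally of finite type, and its irreducible components are projective \cite{RZ}.

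Let $N=N^0\oplus N^1$ be the isocrystal of the fixed object, graded by the action of $E$, and let $\lambda$ be its alternating form. Fix $\delta\in\Z_{p^2}^\times$ with $\delta^\sigma=-\delta$. Following \cite{Vol}, define on $N^0$
\[
\tau=V^{-1}F,\qquad \{x,y\}=\delta\lambda(x,V^{-1}y),\qquad A^\vee=\{x:\{x,A\}\subset W\}.
\]
The form is linear in $x$ and $\sigma$-linear in $y$. One has $\{\tau x,y\}=\{y,x\}^\sigma$ and $A^{\vee\vee}=\tau A$. Thus $C=(N^0)^{\tau=1}$ is a Hermitian space over $\Q_{p^2}$. Let $J$ be its unitary group.

\begin{definition}
A \emph{chain} is a decreasing sequence $L=(L_i)_{i\in\Z}$ of lattices in $N^0$ with $L_{i+2}=pL_i$ and $L_0=L_1^\vee$. Its \emph{type} is $\dim_kL_0/L_1$. A \emph{vertex} is a $\tau$-stable chain.
\end{definition}

A vertex $\Lambda$ satisfies $\Lambda_i^\vee=\Lambda_{1-i}$ for all $i$, and amounts to a vertex lattice $\Lambda_1$. Vertices exist in every type $0\le t\le n$ with $t\equiv r\pmod 2$. A vertex of given type in a Hermitian space of given dimension is unique up to isometry \cite{Ja}.

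Sending a Dieudonn\'e module $D=D^0\oplus D^1$ to $L_0=D^0$ and $L_1=VD^1$ identifies $\N(k)$ with the set of chains of type $r$. Likewise, chains of type $t$ are the points of $\N_{t,n-t}$, formed with the same isocrystal. Grothendieck-Messing theory gives an injection
\[
T_L\N\subset\Hom(L_1/L_2,L_0/L_1).
\]

Extend each $g\in\GL(N^0)$ to $N$ so as to preserve the grading and $\lambda$, and set $\Phi(g)=FgF^{-1}$. Then
\begin{equation}\label{Phi}
(gA)^\vee=\Phi(g)A^\vee,
\end{equation}
and $J$ is the group of fixed points of $\Phi$.

\subsection{Levels and shapes}

For a chain $L$ put $v_L(x)=\max\{i:x\in L_i\}$. A basis is \emph{adapted} to $L$ if each $L_i$ is spanned by multiples of the basis vectors. Any two chains have a common adapted basis, since any two simplices of the building of $\GL_n$ lie in an apartment.

Fix a vertex $\Lambda$, a point $L\in\N(k)$, and a basis adapted to both. The \emph{level} of a basis vector $e$ is
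\[
m(e)=v_\Lambda(e)-v_L(e).
\]
We give $e$ the \emph{color} $R$ if $v_L(e)$ is even, and $S$ if it is odd. Usually we scale the $R$-vectors $e_1,\ldots,e_r$ and the $S$-vectors $f_1,\ldots,f_s$ so that
\[
L_0=\langle e_i,f_j\rangle,\qquad L_1=\langle pe_i,f_j\rangle.
\]
Then $v_\Lambda(e_i)=m(e_i)$ and $v_\Lambda(f_j)=m(f_j)+1$.

Let $r_m$ and $s_m$ count the vectors of level $m$ of each color. These are the dimensions of the graded pieces of the filtrations that $\Lambda$ induces on $L_0/L_1$ and $L_1/L_2$, so they do not depend on the basis. The \emph{shape} of $L$ is the pair of Laurent polynomials
\[
\xi=(R,S)=\Big(\sum r_mz^m,\ \sum s_mz^m\Big).
\]
Write $\mu(\Lambda,L)=\mu_\xi\in\Z^n$ for the list of all levels in decreasing order.

\begin{remark}\label{rem:swap}
Working in $N^1$ in place of $N^0$ replaces $L_i$ by the $\lambda$-dual of $L_{-i}$. On dual bases $v_L$ becomes $1-v_L$. So the colors are exchanged, the levels are negated, and type $t$ becomes $n-t$. We call this \emph{exchanging colors}.
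\end{remark}

A \emph{Witt basis} is a basis of $C$ with an involution $e\mapsto e'$, such that $\{e,e'\}$ is a power of $p$ and all other products vanish. An integer valued function $v$ on a Witt basis comes from a vertex exactly when
\begin{equation}\label{witt}
v(e)+v(e')=2+2\,\ord_p\{e,e'\}.
\end{equation}
Adding to $v$ a function $m$ with $m(e')=-m(e)$ therefore gives another vertex.

\begin{lemma}\label{lem:shape}
The shape of $L$ is determined by the lengths of the modules $L_1/(L_1\cap\Lambda_c)$. It satisfies
\[
r_m=r_{-m},\qquad s_m=s_{-m},\qquad \mathrm{type}(\Lambda)=\sum_{m\ \mathrm{even}}r_m+\sum_{m\ \mathrm{odd}}s_m .
\]
Conversely, any nonnegative integers with these properties, and with sums $r$ and $s$, form the shape of a vertex $L$ that shares an adapted Witt basis with $\Lambda$.
\end{lemma}

\begin{proof}
For a lattice $A$, put $P_A=\sum z^{v_\Lambda(b)}$, summed over a basis of $A$ adapted to $\Lambda$. Knowing $P_A$ is equivalent to knowing the lengths of all $A/(A\cap\Lambda_c)$. Passing to the dual basis gives $P_{A^\vee}(z)=z^2P_A(z^{-1})$. Since
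\[
P_{L_1}=z^2R+zS,\qquad P_{L_0}=R+zS,
\]
the polynomial $P_{L_1}$ determines the shape. Writing a bar for $z\mapsto z^{-1}$, we also get $R-\bar R=-z(S-\bar S)$. Applying the bar gives $R-\bar R=-z^{-1}(S-\bar S)$, so both differences vanish. The type of $\Lambda$ is the number of basis vectors with $v_\Lambda$ even.

For the converse, form an abstract Hermitian space with a Witt basis having the prescribed colors and levels. Pair vectors of the same color and opposite nonzero levels, and let vectors of level $0$ be self-paired. Put $\{e,e'\}=p^{-1}$ and $v_L=0$ on $R$-vectors, and $\{f,f'\}=1$ and $v_L=1$ on $S$-vectors. By \eqref{witt}, both $v_L$ and $v_L+m$ define vertices. The second has the type of $\Lambda$, so is isometric to $\Lambda$.
\end{proof}

Let $\N^\circ_{\Lambda,\xi}$ be the locus of points of shape $\xi$. We call it a \emph{stratum}. Order $\Z^n$ by dominance.

\begin{lemma}\label{lem:order}
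Each stratum is locally closed. If $L$ lies in the closure of $\N^\circ_{\Lambda,\xi}$ but not in $\N^\circ_{\Lambda,\xi}$, then $\mu(\Lambda,L)<\mu_\xi$. For any $L$ and any second vertex $\Lambda'$,
\[
\mu(\Lambda',L)\le\mu(\Lambda',\Lambda)+\mu(\Lambda,L).
\]
\end{lemma}

\begin{proof}
The lengths of the $L_i/(L_i\cap\Lambda_c)$ are lower semicontinuous, determine the shape, and satisfy
\[
\sum_{i=0,1}\length\big(L_i/(L_i\cap\Lambda_{i+c})\big)=\sum_e\max(0,c-m(e)).
\]
This gives the first two claims. Over $W[\sqrt p]$, the levels are the elementary divisors of $L_1+\sqrt pL_0$ relative to $\Lambda_1+\sqrt p\Lambda_0$. The last claim is the usual triangle inequality for elementary divisors.
\end{proof}

\subsection{The strata up to perfection}\label{ss:lang}

Fix a nonempty stratum $Z=\N^\circ_{\Lambda,\xi}$, with its reduced structure. Let $K\subset J$ be the stabilizer of $\Lambda$. Given an adapted basis at a point of $Z$, let $E_{ij}$ be the matrix unit sending $f_j$ to $e_i$, and put
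\[
\Sigma=\{(i,j):m(e_i)>m(f_j)\}.
\]
Thus $E_{ij}$ preserves every $\Lambda_c$ if and only if $(i,j)\in\Sigma$. The symmetry in Lemma \ref{lem:shape} gives
\begin{equation}\label{dim}
|\Sigma|=\frac12\Big(rs-\sum_mr_ms_m\Big).
\end{equation}

\begin{proposition}\label{prop:lang}
The scheme $Z$ has the same perfection as a smooth variety of pure dimension $|\Sigma|$. The group $K$ acts transitively on the connected components of $Z$, and on the vertices in $Z$.
\end{proposition}

\begin{proof}
Choose a vertex $L\in Z$. Let $P\subset\GL(N^0)$ be the stabilizer of $\Lambda$, let $Q_i\subset P$ be the stabilizer of $L_i$, and put $Q=Q_0\cap Q_1$. These are unit groups of $W$-orders. Modulo a deep congruence subgroup of $P$ they become connected algebraic groups over $k$. Lang's theorem applies to $\Phi$, which preserves $P$ and exchanges $Q_0$ with $Q_1$.

Comparing adapted bases shows that each point of $Z$ is $gL$ for some $g\in P$. By \eqref{Phi}, $gL$ is a chain if and only if $g$ lies in
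\[
\tilde Z=\{g\in P:g^{-1}\Phi(g)\in Q_0\}.
\]
So $Z$ and $\tilde Z/Q$ have the same perfection. The Lang map makes $\tilde Z$ a $K$-torsor over the connected group $Q_0$, finite \'etale at each finite level. Hence $\tilde Z/Q$ is smooth of dimension $\dim Q_0/Q=|\Sigma|$, and $K$ permutes its components transitively. Finally, $gL$ is a vertex exactly when $g^{-1}\Phi(g)\in Q$. By Lang's theorem for $Q$, this means $g\in KQ$.
\end{proof}

In particular, every connected component of a stratum contains a vertex. Also, any two vertices have a common adapted Witt basis.

\subsection{Smoothness of the strata}

\begin{theorem}\label{thm:smooth}
Every stratum $Z$ is smooth. Its tangent space at $L$ is spanned by the $E_{ij}$ with $(i,j)\in\Sigma$. Its formal completion at $L$, as a formal subscheme of $\N$, depends only on the adapted basis and on the set $\Sigma$.
\end{theorem}

\begin{proof}
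Let $\tilde A=W[[t_{ij}:(i,j)\in\Sigma]]$, with $\sigma(t_{ij})=t_{ij}^p$, and let $A=\tilde A/p\tilde A$. Define
\begin{equation}\label{g}
u=1+\sum_{\Sigma}t_{ij}E_{ij},\qquad g=\cdots\Phi^2(u)\Phi(u)u .
\end{equation}
Every factor stabilizes each $\Lambda_c\otimes\tilde A$, and $\Phi^i(u)\equiv1$ modulo $(t)^{p^i}$. So the product converges, stabilizes each $\Lambda_c\otimes\tilde A$, and satisfies $g=\Phi(g)u$.

Let $D$ be the Dieudonn\'e module of $L$, and put $\mathcal D=g(D\otimes\tilde A)\subset N\otimes\tilde A$. We have $g^{-1}Fg=u^{-1}F$, and $u$ stabilizes $D\otimes\tilde A$. Hence $\mathcal D$ is stable under $F$ and $V$.

We claim that $\mathcal D$ is stable under the constant connection. Write $F=b\sigma$ in a basis of $D$. The form $\omega=g^{-1}dg$ satisfies
\[
\omega=u^{-1}du+u^{-1}b\,\sigma^*(\omega)\,b^{-1}u .
\]
The matrices $b$ and $pb^{-1}$ are integral, and $\sigma^*dt_{ij}=pt_{ij}^{p-1}dt_{ij}$. So the operator applied to $\omega$ on the right preserves integrality and raises the $t$-adic order. By iteration $\omega$ is integral, which is the claim, and
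\begin{equation}\label{KS}
\omega\equiv\sum_\Sigma E_{ij}\,dt_{ij}\pmod{(t)}.
\end{equation}
The connection is topologically quasi-nilpotent because $\mathcal D$ is commensurable with $D\otimes\tilde A$.

By de Jong's theorem, the graded self-dual module $\mathcal D\subset N\otimes\tilde A$ defines a morphism $\Spec(A)\to\N$. At each geometric point the chain is a specialization of $gL$, so has shape $\xi$. As $A$ is reduced, the morphism factors through $Z$. By \eqref{KS}, its Kodaira-Spencer map at the origin sends $\partial/\partial t_{ij}$ to $E_{ij}$. Therefore $\widehat\co_{Z,L}\to A$ is surjective.

By Proposition \ref{prop:lang}, the variety $Z$ is unibranch of dimension $|\Sigma|$. So $\widehat\co_{Z,L}$ is a domain of the same dimension as $A$, and the surjection is an isomorphism. The last claim holds because $g$ depends only on $u$.
\end{proof}

We can now work with lattices in families. Let $\Spec(A)\subset Z$ be open, and choose a lift $\tilde A$. The universal Dieudonn\'e crystal and the preimage of its Hodge filtration give projective modules $\mathcal L_0\supset\mathcal L_1$ in $N^0\otimes\tilde A$. Put $\mathcal L_{i+2}=p\mathcal L_i$. Along any $W$-algebra map $\tilde A\to W$, these specialize to the chain of the underlying $k$-point.

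\begin{lemma}\label{lem:family}
For each $i$ and $c$, the modules $\mathcal L_i$ and $\Lambda_c\otimes\tilde A$ have, locally on $\Spec(A)$, bases that agree up to powers of $p$. So their sum and intersection are projective and commute with specialization.
\end{lemma}

\begin{proof}
After scaling, one module contains the other. Locally the inclusion is a matrix whose elementary divisors are the same at all points $\tilde A\to W$. Its reduction has constant rank over the reduced ring $A$. So it is locally equivalent to a block matrix $\mathrm{diag}(1,pM)$. Repeat the argument with $M$.
\end{proof}

\section{Deligne-Lusztig varieties and the irreducible components}

We identify a minimal shape $\ba$ of the first kind with the shape
\[
R=\epsilon+\sum_{|m|\le\ell,\ m\ \mathrm{odd}}a_{|m|}z^m,\qquad S=\sum_{|m|\le\ell,\ m\ \mathrm{even}}a_{|m|}z^m .
\]
For the second kind, exchange $R$ and $S$. By Lemma \ref{lem:shape}, the stratum $\N^\circ_{\Lambda,\ba}$ is nonempty exactly when $\Lambda$ has type $\epsilon$, respectively $n-\epsilon$. In this section we prove Theorem \ref{A}.

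\subsection{An inductive construction}

Let $Z=\N^\circ_{\Lambda,\xi}$ be any stratum whose largest level $\ell$ is positive and has $r_\ell=0$. Put $a=s_\ell$. Form a shape $\xi'$ by replacing the $S$-vectors of levels $\pm\ell$ with $R$-vectors of levels $\pm(\ell-1)$, and set
\[
Z'=\N^\circ_{\Lambda,\xi'}\subset\N_{r+2a,s-2a}.
\]
Let $\Fil\subset\mathcal H$ be the degree $0$ parts of the Hodge filtration and the de Rham bundle of the universal $p$-divisible group over $Z'$. Their fibers at $L'$ are $L'_1/L'_2\subset L'_0/L'_2$. There are maps
\[
\beta:\mathcal H\otimes\sigma^*\mathcal H\to\co_{Z'},\qquad
\rho:\mathcal H/\Fil\to(\Lambda_{1-\ell}/\Lambda_{2-\ell})\otimes\co_{Z'} .
\]
Here $\beta(x,y)=\delta\lambda(x,Fy)$, and $\rho$ is induced by the inclusions $\mathcal L'_i\subset\Lambda_{i+1-\ell}\otimes\tilde A$.

\begin{theorem}\label{thm:tower}
The scheme $Z$ is isomorphic to the $Z'$-scheme $T$ parametrizing subbundles $\Fil\subset\mathcal F\subset\mathcal H$ such that $\mathcal F/\Fil$ has rank $a$, the map $\rho$ is fiberwise injective on $\mathcal F/\Fil$, and $\beta(\mathcal F\otimes\sigma^*\mathcal F)=0$.
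\end{theorem}

\begin{proof}
\emph{Points.} Given $L\in Z(k)$, put
\[
L'_1=L_1\cap\Lambda_{2-\ell},\qquad L'_0=(L_1')^\vee=L_0+\Lambda_{\ell-1}.
\]
In an adapted basis, $L'_1$ is obtained from $L_1$ by multiplying the $f_j$ of level $-\ell$ by $p$. Similarly, $L'_0$ is obtained from $L_0$ by dividing the $f_j$ of level $\ell$ by $p$. So $L'\in Z'(k)$, and $\mathcal F=L_1/L'_2$ is a point of $T$.

Conversely, a point of $T$ consists of $L'\in Z'(k)$ and a lattice $L'_1\subset L_1\subset L'_0$ with
\[
\dim L_1/L'_1=a,\qquad L_1\cap\Lambda_{2-\ell}=L'_1,\qquad L_1\subset L_1^\vee .
\]
As $pL_1^\vee\subset L'_2\subset L_1$, this lattice defines a chain of type $r$. The length of $L_1/(L_1\cap\Lambda_c)$ is $0$ for $c\le1-\ell$. For larger $c$ it exceeds that of $L'_1/(L'_1\cap\Lambda_c)$ by $a$. By Lemma \ref{lem:shape}, all points of $T$ give chains of the same shape, which must be $\xi$. Thus $Z(k)=T(k)$.

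\emph{The morphism.} Over an affine open of $Z$, the module $\mathcal L'_0=\mathcal L_0+\Lambda_{\ell-1}\otimes\tilde A$ is horizontal, and is projective by Lemma \ref{lem:family}. Its direct sum with its $\lambda$-dual is stable under $F$ and $V$. Indeed, this is so at every Teichm\"uller point, and an element of $\tilde A[1/p]$ that is integral at all such points is integral. De Jong's theorem gives a morphism to $Z'$, which $\mathcal F=\mathcal L_1/p\mathcal L'_0$ lifts to $T$. These morphisms induce the above bijection on points. They glue because $Z$ is reduced.

\emph{Tangent spaces.} Over the dual numbers, the crystal trivializes $\mathcal H$ compatibly with $\beta$. The value $\beta(x,y)$ then depends only on the reduction of $y$. So isotropy of a deformation of $\mathcal F$ means that it stays inside the constant subspace $L_0/L'_2$. A tangent vector to $T$ therefore consists of
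\begin{itemize}
\item a map $\phi:L'_1/L'_2\to L_0/L'_1$ that lies in $T_{L'}Z'$;
\item an extension of $\phi$ modulo $L_1$ to a map $L_1/L'_2\to L_0/L_1$.
\end{itemize}
The source of $\phi$ is spanned by the $f_j$ with $|m(f_j)|<\ell$. Its target is spanned by the $e_i$ and the $f_j$ of level $-\ell$, and for $L'$ the latter have the lowest level $1-\ell$. By Theorem \ref{thm:smooth}, the possible $\phi$ are spanned by the $E_{ij}$ with $(i,j)\in\Sigma$ and $|m(f_j)|<\ell$. The extension adds $ra$ parameters, which is the number of remaining elements of $\Sigma$. So the tangent space of $T$ has dimension $|\Sigma|$.

In the coordinates \eqref{g} we have $\mathcal L'_0=gL'_0$ and $\mathcal L_1=gL_1$. By \eqref{KS}, the derivative of $\mathcal F$ along $\partial/\partial t_{ij}$ is $E_{ij}:L_1/L'_2\to L_0/L_1$. These maps are linearly independent, so $Z\to T$ is bijective on tangent spaces. Since $Z$ is smooth, it is an isomorphism on completed local rings. An \'etale morphism that is bijective on $k$-points is an isomorphism.
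\end{proof}

For a minimal shape the theorem applies after exchanging colors if necessary. If $\ell\ge2$, then $\xi'$ is the minimal shape $(a_0,\ldots,a_{\ell-2},a_{\ell-1}+a_\ell)$. If $\ell=1$, then $Z'$ is the single point $\Lambda$, and
\begin{equation}\label{length one}
\N^\circ_{\Lambda,\ba}=\N_{\Lambda,\ba}\cong\Iso(a_1,n-\epsilon).
\end{equation}
This proves part (2) of Theorem \ref{A}.

\subsection{The map to a Deligne-Lusztig variety}\label{ss:DL}

Let $\ba$ be of the first kind, and put $Z=\N^\circ_{\Lambda,\ba}$. The space $\Omega=\Lambda_1/\Lambda_2$ has dimension $n-\epsilon$, and $\{\cdot,\cdot\}$ induces a nondegenerate form on it. Write $H^\perp=\{x:\{x,H\}=0\}$ for a subspace $H\subset\Omega$.

For any chain $L$, let $\Omega_m(L)$ be the image of $L_{1-m}\cap\Lambda_1$ in $\Omega$. It is spanned by the adapted basis vectors of level at most $m$ that can be scaled to have $v_\Lambda=1$. For even $m$ we have $L_{1-m}^\vee=L_m$, and dualizing gives
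\[
\Omega_m(L)^\perp=\Omega_{-m-1}(L).
\]
Let $\X$ be the variety of flags $(H_m)_{m\ \mathrm{even}}$ in $\Omega$ such that
\[
\dim H_m=\sum_{i\le m}a_{|i|},\qquad H_m\subset H_{-m-2}^\perp\subset H_{m+2},
\]
where $a_i=0$ for $i>\ell$. This is a Deligne-Lusztig variety $X_I(1)$ for the unitary group of $\Omega$. It is smooth and projective of dimension $\sum_ia_ia_{i+1}$; see \cite{VW}.

By \cite{BR}, $X_I(1)$ is irreducible when $I$ and its Frobenius translate together contain all simple roots. That holds here. Since all $a_i$ are positive, no proper nonzero $H_m$ has the same dimension as some $H_{m'}^\perp$.

\begin{theorem}\label{thm:DL}
The rule $L\mapsto(\Omega_m(L))_{m\ \mathrm{even}}$ defines a smooth surjective morphism $\pi:Z\to\X$. The scheme $Z$ is irreducible.
\end{theorem}

\begin{proof}
The rule is a morphism by Lemma \ref{lem:family}. In the coordinates \eqref{g} it is $g\cdot\pi(L)$, and $g\equiv u$ modulo $(t)^2$. The $E_{ij}$ with $m(e_i)=m(f_j)+1$ move the flag in linearly independent directions. There are $\sum a_ia_{i+1}$ of them, so $\pi$ is smooth.

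Use the notation of Proposition \ref{prop:lang}, with bars for images in $\GL(\Omega)$. The groups $\bar Q_1$ and $\bar Q_0$ are the stabilizers of the $\Omega_m(L)$ with $m$ even and odd, respectively. Put
\[
\tilde\X=\{g\in\GL(\Omega):g^{-1}\Phi(g)\in\bar Q_0\}.
\]
Then $\tilde\X/(\bar Q_0\cap\bar Q_1)$ is homeomorphic to $\X$, so $\tilde\X$ is connected. The maps $P\to\GL(\Omega)$ and $Q_0\to\bar Q_0$ have connected kernels. So $K$ surjects onto the finite unitary group of $\Omega$, with kernel $K^+$ say, and
\[
K^+\backslash\tilde Z=Q_0\times_{\bar Q_0}\tilde\X .
\]
This space is connected and surjects onto $\tilde\X$. Hence $\pi$ is surjective, and $K^+$ is transitive on the components of $Z$.

Take a Witt basis adapted to $\Lambda$ and the vertex $L$. Let $B\subset K$ consist of the elements that send each basis vector into the span of those of equal or lower level. Since $v_L=v_\Lambda-m$, the group $B$ fixes $L$. Scale the vectors of nonzero level to have $v_\Lambda=1$, and let $w\in K$ exchange each of them with its partner. Every element of $K^+$ has a unique block triangular factorization in $P$ with respect to the levels, and uniqueness shows that the factors are fixed by $\Phi$. Thus $K^+\subset(wBw^{-1})B$.

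Let $Z^0$ be the component containing $L$. It is stable under $B$, and $wZ^0$ is stable under $wBw^{-1}$. Write $wZ^0=k_2k_1Z^0$ with $k_1\in B$ and $k_2\in wBw^{-1}$. Then $Z^0=k_2^{-1}wZ^0=wZ^0$. So $Z^0$ is stable under both groups, hence under $K^+$, and $Z^0=Z$.
\end{proof}

Together with Theorem \ref{thm:smooth} and \eqref{dim}, this proves part (1) of Theorem \ref{A}.

\subsection{The irreducible components}

\begin{lemma}\label{lem:top}
Every $L\in\N(k)$ lies on a stratum of dimension $\lfloor rs/2\rfloor$, for some vertex. Hence $\N$ has pure dimension $\lfloor rs/2\rfloor$.
\end{lemma}

\begin{proof}
If $rs$ is even, use a vertex of type $0$ or $n$. The color of a vector is then determined by the parity of its level, and \eqref{dim} equals $rs/2$.

Suppose $rs$ is odd. A vertex $\Lambda$ of type $1$ has an adapted Witt basis with only two self-paired vectors. Choose $c$ with $|v_\Lambda-v_L|<2c$ on all nonzero vectors. Add $\pm2c$ to $v_\Lambda$ on each pair, to get a vertex $\Lambda'$ of type $1$. Elementary divisors are monotone under inclusion of lattices, so corresponding entries of $\mu(\Lambda',L)$ and $\mu(\Lambda',\Lambda)$ differ by less than $2c$. Relative to $\Lambda'$ we thus have $r_0+s_0\le2$. Both numbers are odd, so $r_0=s_0=1$. As $\Lambda'$ has type $1$, no other level carries both colors, and \eqref{dim} equals $(rs-1)/2$.

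By \eqref{dim} no stratum has larger dimension, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:additive}
Let $\ba$ be minimal, and let $\Lambda'$ be any vertex. The set of $L\in\N_{\Lambda,\ba}$ with
\[
\mu(\Lambda',L)=\mu(\Lambda',\Lambda)+\mu_\ba
\]
is open and dense, and is contained in $\N^\circ_{\Lambda,\ba}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:order} the inequality $\le$ holds everywhere, and is strict outside $\N^\circ_{\Lambda,\ba}$. By semicontinuity and irreducibility, it remains to find one point where equality holds.

We may assume $\Lambda$ has type $\epsilon$. Take a Witt basis adapted to $\Lambda$ and $\Lambda'$. The two valuations agree on self-paired vectors. A self-dual Hermitian lattice of rank $2$ is hyperbolic, so we may arrange that the basis contains $h=\lfloor(n-\epsilon)/2\rfloor$ pairs $b_i,b_i'$. Order them so that $v_{\Lambda'}(b_i)-v_\Lambda(b_i)$ is nonnegative and decreasing.

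Let $m_1\ge\cdots\ge m_h\ge0$ be the first $h$ entries of $\mu_\ba$; they include all the positive ones. Define $v_L$ by subtracting $m_i$ from $v_\Lambda(b_i)$ and adding $m_i$ to $v_\Lambda(b'_i)$. The resulting vertex $L$ has shape $\ba$ and gives equality.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
Each $\N_{\Lambda,\ba}$ is irreducible of maximal dimension, so is a component. If $\N_{\Lambda,\ba}=\N_{\Lambda',\ba'}$, then Lemma \ref{lem:additive} gives
\[
\mu_{\ba'}=\mu(\Lambda',\Lambda)+\mu_\ba,\qquad \mu_\ba=\mu(\Lambda,\Lambda')+\mu_{\ba'} .
\]
Hence $\mu(\Lambda',\Lambda)=0$, so $\Lambda=\Lambda'$ and $\ba=\ba'$.

Let $Y$ be any component. By Lemma \ref{lem:top} it is the closure of a connected component of a stratum with $\sum r_ms_m=\epsilon$. Choose a vertex $L$ on this connected component, and an adapted Witt basis. We assign new levels to the basis as follows.
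\begin{itemize}
\item If $\epsilon=0$, each level that occurs has a single color. Divide the ordered set of these levels into maximal runs of one color. By symmetry the number of runs is odd. Number them $-\ell,\ldots,\ell$.
\item If $\epsilon=1$, then $r_0=s_0=1$, and every other level has a single color. Keep level $0$, number the runs of positive levels $1,\ldots,\ell$, and treat the negative levels symmetrically.
\end{itemize}
Adding the new levels to $v_L$ defines a vertex $\Lambda$, relative to which $L$ has a minimal shape $\ba$. The set $\Sigma$ has not changed. By Theorem \ref{thm:smooth}, the old and new strata have the same completion at $L$. Therefore $Y=\N_{\Lambda,\ba}$.

It remains to prove (3). A point on two components is singular. Suppose $L$ lies on only one component $Y=\N_{\Lambda,\ba}$. By Lemma \ref{lem:top} there is a vertex $\Lambda'$ whose stratum through $L$ has maximal dimension. The connected component of this stratum through $L$ must be dense in $Y$. So $\mu(\Lambda',L)$ is the generic value on $Y$, and Lemma \ref{lem:additive} shows that $L\in\N^\circ_{\Lambda,\ba}$. Near $L$, the scheme $\N$ coincides with this smooth stratum.
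\end{proof}

\subsection{The components with $\ell=1$}\label{ss:one}

For a vertex $\Lambda$ of type $t\ge r$, put
\[
Y^+_\Lambda=\{L\in\N:\Lambda_1\subset L_1\}.
\]
On this locus $\Lambda_1\subset L_1\subset L_0\subset\Lambda_0$. It is therefore the stratum with $R=r$ and $S=n-t+\frac{t-r}{2}(z+z^{-1})$. By Theorems \ref{thm:smooth} and \ref{thm:tower},
\[
Y_\Lambda^+\cong\Iso\big(\tfrac{t-r}2,t\big),\qquad T_LY^+_\Lambda=\Hom(L_1/\Lambda_1,L_0/L_1).
\]
Exchanging colors gives, for $t\le r$, the stratum $Y^-_\Lambda=\{L:L_1\subset\Lambda_1\}$, with tangent space $\Hom(L_1/L_2,\Lambda_1/L_1)$. The components with $\ell=1$ have the form $Y^-_\Lambda$ (first kind) or $Y^+_\Lambda$ (second kind).

\begin{proposition}\label{prop:meet}
If two components with $\ell=1$ meet, their scheme-theoretic intersection is smooth. It is some $\Iso(a,h)$ if they are of the same kind. Otherwise it is the Grassmannian of $s/2$-planes in $k^{n/2}$.
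\end{proposition}

\begin{proof}
Suppose $L\in Y^+_\Lambda\cap Y^+_{\Lambda'}$. The $\tau$-stable lattice $M_1=\Lambda_1+\Lambda'_1$ satisfies $pM_1^\vee\subset M_1\subset L_1\subset M_1^\vee$, so defines a vertex $M$. The reduced intersection is $Y^+_M$. The two tangent spaces meet in $\Hom(L_1/M_1,L_0/L_1)=T_LY^+_M$. A scheme with smooth reduction, and with the same tangent spaces as its reduction, is smooth. The first kind is symmetric.

If both kinds occur, then $r$ and $s$ are even. The components are $Y^+_\Lambda$ and $Y^-_{\Lambda'}$, with $\Lambda$ and $\Lambda'$ of types $n$ and $0$. If they meet, $\Lambda'_1/\Lambda_1$ is a totally isotropic subspace of $\Lambda_0/\Lambda_1$ of dimension $n/2$. The reduced intersection is the Grassmannian of $s/2$-planes in this subspace. The tangent spaces meet in $\Hom(L_1/\Lambda_1,\Lambda'_1/L_1)$, which has the dimension of that Grassmannian.
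\end{proof}

\section{Singularities of the components}

Throughout this section $\ba$ is a minimal shape with $\ell\ge2$. By Remark \ref{rem:swap} we may take it to be of the first kind. Write $Z=\N^\circ_{\Lambda,\ba}$ and $Y=\N_{\Lambda,\ba}$.

\subsection{The closure of a graph}

Let $\Gamma$ be the closure of the graph of $L\mapsto\Omega_0(L)$, $L\in Z$, in the product of $Y$ with a Grassmannian of $\Omega$. The map $\Gamma\to Y$ is projective and birational. Let $\xi^\flat$ be the shape obtained from $\ba$ by moving one pair of $S$-vectors from levels $\pm2$ to level $0$.

\begin{lemma}\label{lem:fiber}
If $(L,H)\in\Gamma$ and $L$ has shape $\xi^\flat$, then $H^\perp$ is totally isotropic and contains $\Omega_{-1}(L)$ as a hyperplane.
\end{lemma}

\begin{proof}
The closed condition $H^\perp\subset H$ holds on the graph, so $H^\perp$ is totally isotropic. Let $A\subset\Lambda_1$ be the preimage of $H$. On the graph we have $L_1+A=L_1+\Lambda_2$.

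The length of $(L_1+\Lambda_2)/\Lambda_2$ is the same for the shapes $\ba$ and $\xi^\flat$: the two moved vectors contribute $0+2$ before the move and $1+1$ after. The length of $(L_1+A)/\Lambda_2$ cannot increase under specialization. So $A\subset L_1+\Lambda_2$ also at the given point. Thus $H\subset\Omega_0(L)$, with codimension one. Now take orthogonals.
\end{proof}

\begin{lemma}\label{lem:23}
For $(r,s)=(2,3)$ and $\ba=(1,1,1)$, some fiber of $\Gamma\to Y$ has the same perfection as the Fermat curve $\Iso(1,3)$.
\end{lemma}

\begin{proof}
Here $\Lambda_1=\Lambda_0$ is self-dual. Choose an orthogonal decomposition $\Lambda_1=\Theta\oplus\langle b,b'\rangle$, with $b,b'\in C$ a hyperbolic pair. The lattice $L_1=\Theta\oplus\langle pb,b'\rangle$ defines a point $L$ of shape $\xi^\flat$, with $\Omega_{-1}(L)=kb'$. By Lemma \ref{lem:fiber}, the rule $H\mapsto H^\perp/kb'$ embeds the perfection of the fiber over $L$ in that of the curve of isotropic lines in $\Theta/p\Theta$.

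Conversely, take such a line. Let $A\subset\Theta$ be the preimage of the plane whose orthogonal is that line, and choose $x\in\Theta\smallsetminus A$. The lattice $M=A\oplus\langle pb,b'\rangle$ defines a point of $Y^-_\Lambda\subset\N_{4,1}$. For $c\in k$ put
\[
L_1(c)=M+W\cdot(x+[c]p^{-1}b').
\]
The form is integral on $L_1(c)$, and $L_1(c)/M$ has length $1$. For $c\ne0$ we have $L_1(c)\cap\Lambda_0=M$. By Theorem \ref{thm:tower} these lattices define points of $Z$, all with $\Omega_0=M/\Lambda_2$. Since $L_1(0)=L_1$, the point $(L,M/\Lambda_2)$ lies in $\Gamma$. It maps to the given line.
\end{proof}

\begin{proposition}\label{prop:branches}
If $a_0<a_1+\epsilon$, then $Y$ has at least $p+1$ branches at some point.
\end{proposition}

\begin{proof}
Take a vertex in $Z$ with a Witt basis as in the proof of Lemma \ref{lem:shape}. The hypothesis allows us to partition the basis so as to obtain an orthogonal sum
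\[
C=C_1\oplus\cdots\oplus C_{a_0}\oplus C'\oplus C''
\]
of the following form. Each $C_i$ is spanned by an $S$-vector of level $0$ and a pair of $R$-vectors of levels $\pm1$. The space $C'$ is spanned by a pair $f,f'$ of levels $2,-2$, together with a pair of levels $\pm1$ if $\epsilon=0$, or the $R$-vector of level $0$ if $\epsilon=1$. All levels in $C''$ are nonzero. We modify the chain in each summand separately.

In $C_i$, the stratum is the curve of isotropic lines $\Omega_{-1}$ in a space of dimension $3$. Move to a point at which this line $l$ is not $\tau$-stable. The left and right orthogonals of $l$ are then distinct planes, and they meet in $l$.

In $C'$, apply Theorem \ref{thm:tower}. The image of our point is a vertex $L'$ of type $\dim C'$. The fiber over $L'$ is a nonempty open subset of $Y^+_{L'}\cong\Iso(1,\dim C')$, which is irreducible. So the closure of the stratum contains the point $L'_1+Wp^{-1}f$ of $Y^+_{L'}$. Move to this point. This replaces $\langle f,f'\rangle$ with $\Pi=\langle p^{-1}f,pf'\rangle$, a self-dual summand of $\Lambda_1$.

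The resulting point $L$ lies in $Y$ and has shape $\xi^\flat$. Apart from the contributions of $\Pi$ and the $C_i$, the subspace $\Omega_{-1}(L)$ is a $\tau$-stable Lagrangian. So the two-sided orthogonal of $\Omega_{-1}(L)$, taken modulo $\Omega_{-1}(L)$, is the plane $\Pi/p\Pi$.

By Lemma \ref{lem:fiber}, the fiber of $\Gamma$ over $L$ injects into the set of the $p+1$ isotropic lines of this plane. The unitary group of $\Pi$ fixes $L$ and $\Lambda$, and permutes these lines transitively. As the fiber is nonempty, it has exactly $p+1$ points. By Zariski's connectedness theorem, the normalization of $Y$ has at least $p+1$ points above $L$.
\end{proof}

\subsection{Homology manifolds}

Fix a prime $q$ dividing $p+1$, and use \'etale cohomology with coefficients in $\F=\F_q$. Call a variety $X$ a \emph{homology manifold} if the total local cohomology $H^*_x(X,\F)$ has dimension $1$ at every closed point $x$. Smooth varieties have this property, and it depends only on the perfection.

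The space $H^*_x(X,\F)$ is dual to the stalk at $x$ of the dualizing complex $\omega_X$. If $d=\dim_xX$, the part of this stalk in degree $-2d$ has a basis indexed by the $d$-dimensional branches at $x$. In particular the stalk is never zero.

\begin{lemma}\label{lem:smith}
Let $X$ be a projective homology manifold.
\begin{enumerate}
\item If $X$ is connected of dimension $d$, it is irreducible and unibranch, and $\omega_X\cong\F[2d]$.
\item If $\gamma$ is an automorphism with $\gamma^q=1$, the reduced fixed locus $X^\gamma$ is a homology manifold.
\item If $f:X'\to X$ is proper and birational, with $X$ and $X'$ normal and irreducible, then $H^1(f^{-1}(x),\F)=0$ for all $x\in X(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X_1$ be a component of dimension $d$. Its fundamental class $\F_{X_1}[2d]\to\omega_X$ is an isomorphism on stalks along $X_1$. It is therefore split by restriction to $X_1$. But $\End(\omega_X)=H^0(X,\F)=\F$ has no nontrivial idempotents, so the map is an isomorphism. The claims follow.

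(2) Let $\mathcal A$ be the direct image of $\F$ on $X/\langle\gamma\rangle$. Put $\alpha=1-\gamma$ and $\alpha'=\alpha^{q-1}$. The stalk of $\mathcal A$ is $\F[\alpha]/(\alpha^q)$ at a free orbit and $\F$ at a fixed point. So
\[
0\to\alpha'\mathcal A\to\mathcal A\to\alpha\mathcal A\oplus\F_{X^\gamma}\to0
\]
is exact, as is the sequence with $\alpha$ and $\alpha'$ exchanged. Let $h$ denote the total dimension of local cohomology at a given fixed point. Then
\[
h(\alpha\mathcal A)+h(\F_{X^\gamma})\le h(\mathcal A)+h(\alpha'\mathcal A).
\]
Adding the exchanged inequality gives $h(\F_{X^\gamma})\le h(\mathcal A)=1$.

(3) The map $f$ is an isomorphism outside a closed subset $i:B\to X$ of codimension at least $2$. Let $j$ be the inclusion of its complement. By (1), $i^!\F=\omega_B[-2\dim X]$ lies in degrees $\ge4$, so $R^1j_*\F=0$. On a normal variety, an $\F$-torsor that is trivial on a dense open subset is trivial. Hence $R^1f_*\F$ injects into $R^1j_*\F$. Now apply proper base change.
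\end{proof}

\subsection{The main results}

\begin{theorem}\label{thm:singular}
If $\ell\ge2$, the normalization $\tilde Y$ of $Y$ is not a homology manifold.
\end{theorem}

\begin{proof}
First let $(r,s)=(2,3)$ and $\ba=(1,1,1)$. Let $\tilde\Gamma$ be the normalization of $\Gamma$. By Lemma \ref{lem:23}, some fiber of $\tilde\Gamma\to\tilde Y$ has dimension $1$ and has a component that dominates the Fermat curve. That curve has genus $p(p-1)/2\ge1$. The first cohomology of a proper curve surjects onto that of its normalization, so this fiber has $H^1\neq0$. Lemma \ref{lem:smith}(3) settles this case.

In general, take a vertex $L\in Z$ with a Witt basis as in the proof of Lemma \ref{lem:shape}. Let $C'$ be spanned by a pair of levels $\pm2$, a pair of levels $\pm1$, and an $S$-vector of level $0$. Let $C''$ be its orthogonal complement. The stratum $Z'$ containing the $C'$-part of $L$ is the one just treated; call its closure $Y'$. Let $Z''$ be the connected component of the stratum containing the $C''$-part of $L$. We pass to perfections, and use direct sums to regard $Z'\times Z''$ as a subvariety of $Z$.

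Let $\zeta\in\Z_{p^2}^\times$ have order $q$. It has norm $1$. So there is an element $\gamma\in K$ acting by $\zeta$ on $C'$ and trivially on $C''$. As $\zeta-1$ is a unit, a chain is fixed by $\gamma$ exactly when it is a direct sum of chains in the two summands. On $Z^\gamma$, the lengths that determine the shapes of the two summands are lower semicontinuous with constant sum, hence locally constant. So $Z'\times Z''$ is a connected component of $Z^\gamma$. Since $Z$ is open in $\tilde Y$, the closure $X$ of $Z'\times Z''$ in $\tilde Y$ is an irreducible component of $\tilde Y^\gamma$.

Suppose $\tilde Y$ is a homology manifold. By Lemma \ref{lem:smith}(1) and (2), $X$ is a unibranch homology manifold. In particular its perfection is normal. It is finite and birational over $Y'\times\overline{Z''}$, up to perfection. So its part over $Y'\times Z''$ has the same perfection as $\tilde Y'\times Z''$, where $\tilde Y'$ is the normalization of $Y'$. As $Z''$ is smooth, $\tilde Y'$ is a homology manifold. This contradicts the first case.
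\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{length one} and Theorem \ref{thm:smooth}, (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Theorem \ref{thm:singular}. The other claims are \eqref{length one} and Propositions \ref{prop:meet} and \ref{prop:branches}.
\end{proof}

\begin{corollary}\label{cor:signatures}
All components of $\N$ are smooth if and only if $\min(r,s)=1$ or $(r,s)=(2,2)$. If $r,s\ge3$ and $(r,s)\ne(4,4)$, some component is not normal. If $r,s\ge3$ are both odd, no component is normal.
\end{corollary}

\begin{proof}
A minimal shape with $\ell\ge2$ requires $\min(r,s)\ge2$ and $n\ge5$. Assume these inequalities. If $rs$ is odd, every minimal shape has $\ell\ge2$ and $a_0=1<a_1+\epsilon$. If $rs$ is even, we may assume that $r$ is even and $s\ge3$, and that $r\ge s$ when $s$ is also even. Take
\[
\ba=\big(a_0,\ r/2,\ (s-a_0)/2\big),
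\]
with $a_0\in\{1,2\}$ of the same parity as $s$. This has $\ell=2$. It satisfies $a_0<a_1$ whenever $r\ge4$ and $(r,s)\ne(4,4)$. Now apply Theorem \ref{B}.
\end{proof}

\section{Applications to Shimura varieties}

We deduce Theorem \ref{C} in the usual way; compare \cite{Vol,HP}. Take $k=\overline\F_p$ and $p>2$. The reduced Rapoport-Zink space with arbitrary similitude factors is a disjoint union of copies of $\N$. For small $U^p$, the uniformization theorem \cite[Theorem 6.30]{RZ} therefore gives
\[
M_U^{\mathrm{ss}}\cong\biguplus_i\Delta_i\backslash\N .
\]
The union is finite. Each $\Delta_i\subset J$ is a discrete cocompact congruence subgroup, cut out in the rational points of a definite unitary group by a conjugate of $U^p$.

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{A}, the group $J$ has finitely many orbits on the components of $\N$, with open stabilizers. So each $\Delta_i$ also has finitely many orbits. For a component $Y$, the set of $\gamma\in J$ with $\gamma Y\cap Y\ne\emptyset$ is bounded, and so meets $\Delta_i$ in a finite set. Replace $U^p$ by an open normal subgroup that excludes the finitely many nontrivial elements arising from orbit representatives. At this level and all smaller ones, $\gamma Y\cap Y=\emptyset$ for every component $Y$ and every $1\neq\gamma\in\Delta_i$.

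The quotient maps are then \'etale. On each component they are proper and injective, hence closed immersions. Distinct components through a point of $\N$ have distinct images. The assertions now follow from Theorem \ref{A} and Corollary \ref{cor:signatures}.
\end{proof}

\begin{thebibliography}{GHN}

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem[BR]{BR} C.~Bonnaf\'e and R.~Rouquier, \emph{On the irreducibility of Deligne-Lusztig varieties}, C. R. Math. Acad. Sci. Paris 343 (2006).

\bibitem[Br]{Br} G.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CKV]{CKV} M.~Chen, M.~Kisin, and E.~Viehmann, \emph{Connected components of affine Deligne-Lusztig varieties in mixed characteristic}, Compos. Math. 151 (2015).

\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES 82 (1995).

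\bibitem[Fa]{Fa} G.~Faltings, \emph{Integral crystalline cohomology over very ramified valuation rings}, J. Amer. Math. Soc. 12 (1999).

\bibitem[FHI]{FHI} M.~Fox, B.~Howard, and N.~Imai, \emph{Rapoport-Zink spaces of type $\GU(2,n-2)$}, arXiv:2308.03816.

\bibitem[FI]{FI} M.~Fox and N.~Imai, \emph{The supersingular locus of the Shimura variety of $\GU(2,n-2)$}, arXiv:2108.03584.

\bibitem[GHN]{GHN} U.~G\"ortz, X.~He, and S.~Nie, \emph{Fully Hodge-Newton decomposable Shimura varieties}, Peking Math. J. 2 (2019).

\bibitem[HP]{HP} B.~Howard and G.~Pappas, \emph{On the supersingular locus of the $\GU(2,2)$ Shimura variety}, Algebra Number Theory 8 (2014).

\bibitem[Ja]{Ja} R.~Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. 84 (1962).

\bibitem[LO]{LO} K.-Z.~Li and F.~Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.

\bibitem[LZ]{LZ} C.~Li and Y.~Zhu, \emph{Arithmetic intersection on GSpin Rapoport-Zink spaces}, Compos. Math. 154 (2018).

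\bibitem[Nie]{Nie} S.~Nie, \emph{Irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. 10 (2022).

\bibitem[RZ]{RZ} M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton, 1996.

\bibitem[Sh]{Sh} R.~Shimada, \emph{On the supersingular locus of the $\GU(2,n-2)$ Shimura variety}, arXiv:2410.05110.

\bibitem[TY]{TY} Y.~Terakado and C.-F.~Yu, \emph{Mass formulas and the basic locus of unitary Shimura varieties}, arXiv:2210.04054.

\bibitem[Vol]{Vol} I.~Vollaard, \emph{The supersingular locus of the Shimura variety for $\GU(1,s)$}, Canad. J. Math. 62 (2010).

\bibitem[VW]{VW} I.~Vollaard and T.~Wedhorn, \emph{The supersingular locus of the Shimura variety of $\GU(1,n-1)$ II}, Invent. Math. 184 (2011).

\bibitem[XZ]{XZ} L.~Xiao and X.~Zhu, \emph{Cycles on Shimura varieties via geometric Satake}, arXiv:1707.05700.

\bibitem[ZZ]{ZZ} R.~Zhou and Y.~Zhu, \emph{Twisted orbital integrals and irreducible components of affine Deligne-Lusztig varieties}, Camb. J. Math. 8 (2020).

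\bibitem[Zhu]{Zhu} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).

\end{thebibliography}

\end{document}
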